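# A Conditional Approach to Persistence-Robust Inference in Cointegrating Regressions and the Limits of Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests in cointegrating regressions over-reject when the errors are highly persistent. We construct a conditional test of general linear hypotheses whose asymptotic size is exact uniformly over the autoregressive root of the errors, from white noise to no cointegration. The innovations only have to satisfy an invariance principle. The test uses $K$ sine transforms of the data. For a single restriction, its power increases with $K$ to the envelope of conditionally similar tests at every degree of persistence. Under ordinary cointegration this is the power of the fully modified OLS test, and the convergence is uniform over alternatives. The remaining loss cannot be removed: every conditionally similar test that attains the envelope for Gaussian moving average errors has asymptotic size one for some stationary Gaussian errors satisfying the invariance principle.

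## 1 Introduction

Persistent errors make inference in cointegrating regressions unreliable, and the available remedies reduce size distortions at some cost in power. This raises two questions. Can size be controlled however persistent the errors are, without a model for the short-run dynamics? If so, how much power must be given up? In this paper we show that size can be controlled exactly in large samples, and that the necessary loss is arbitrarily small but not zero.

The problem matters in applications. Reichold and Jentsch (2022) find residual autocorrelations above $0.9$ in Fisher equations for Germany and the United States. In their simulations with $T=75$ and an autoregressive root of $0.9$, traditional tests at the 5% level reject a true hypothesis in at least 69% of the samples. Their self-normalized test lowers this to about 36%, and its bootstrap version to about 19%.

The fully modified OLS (FM-OLS) estimator of Phillips and Hansen (1990) and the dynamic OLS (D-OLS) estimator of Saikkonen (1991) attain the Gaussian efficiency bound of Phillips (1991), under conditions that go beyond an invariance principle. The integrated modified OLS (IM-OLS) estimator of Vogelsang and Wagner (2014) and the self-normalized test built on it need only an invariance principle, but are not efficient. Low-frequency methods (Müller and Watson, 2013; Phillips, 2014; Hwang and Sun, 2018) come close to efficiency. All these procedures are designed for I(0) errors.

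Procedures that allow for an error root near one include the conservative tests of Dufour (1990), for Gaussian errors and exogenous regressors, and the identification-robust methods of Khalaf and Urga (2014), for finite-order autoregressions. We are not aware of an exact and nearly optimal test for all degrees of error persistence under unrestricted short-run dynamics.

Our starting point is that, given the regressors, the sine transforms of the data converge to one and the same exponential family for all degrees of persistence. This leads to three results.

1. Conditioning on the sufficient statistic of this family gives a test with asymptotically exact size, uniformly over the error root in $[0,1]$ (Theorem 1).
2. As the number of transforms grows, its power increases to the envelope of conditionally similar tests, under both strong and weak cointegration (Theorem 2).
3. Exact attainment of the envelope is incompatible with validity under an invariance principle alone. Likewise, every efficient estimator loses rate-$T$ consistency for some errors for which IM-OLS retains it (Theorem 3).

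Conditioning on sufficient statistics is classical (Lehmann and Romano, 2005, Ch. 4). Our notion of a conditional envelope follows Jansson and Moreira (2006), who treat predictive regressions with a persistent regressor. Theorem 3 uses contiguous low-frequency perturbations, an idea of Müller (2007, 2011). His impossibility result concerns long-run variance estimation over triangular arrays. Ours holds for one fixed stationary Gaussian process whose long-run variance can be estimated consistently. In this respect it resembles the unattainable information bounds of Ritov and Bickel (1990).

Section 2 sets out the model. Section 3 develops the test and Section 4 studies its power. Section 5 concludes. All proofs are in the appendices.

We write $|\cdot|$ for the Euclidean or $\ell^2$ norm, $\Rightarrow$ for weak convergence, $\Phi$ for the standard normal distribution function and $z_{1-\alpha}$ for its $(1-\alpha)$-quantile, with $0<\alpha<1$. Integrals without limits are over $[0,1]$.

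## 2 The Model and Assumptions

For $t=1,\dots,T$, let
$$
y_t=\mu+x_t'\beta+u_t,\qquad u_t=\rho_Tu_{t-1}+e_t,\qquad x_t=x_{t-1}+n_T\kappa_Tu_{t-1}+v_t, \tag{2.1}
$$
where $x_t\in\mathbb R^m$, $x_0=0$ and $n_T:=1-\rho_T+1/T$. The vector $\kappa_T$ lets the regressors adjust to past disequilibria. The parameters $\mu,\beta$ and the law of the innovations may depend on $T$.

**Assumption 1.** $T^{-1/2}\sum_{t\le \lfloor rT\rfloor}[e_t,v_t']'\Rightarrow B(r)=[B_e(r),B_v(r)']'$, a Brownian motion with covariance matrix $\Omega>0$.

**Assumption 2.** $\rho_T\in[0,1]$, $\kappa_T$ is bounded, and $n_T^{1/2}u_0$ is tight. In every joint weak limit point, $n_T^{1/2}u_0$ is independent of the partial sum process.

No stationarity, mixing or moment condition is imposed. The choice $\rho_T=0$, $\kappa_T=0$ gives the model of Reichold and Jentsch (2022) with an intercept, and $\rho_T=1$, $\kappa_T=0$ gives a spurious regression.

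Every subsequence has a further subsequence along which $\kappa_T\to\kappa$ and one of two regimes prevails. Below, $W$ is a standard Brownian motion and $\sigma>0$.

**(S) Strong cointegration:** $T(1-\rho_T)\to\infty$. We set $X(r):=\kappa B_e(r)+B_v(r)$ and write $B_e=\gamma'X+\sigma W$, with $W$ independent of $X$.

**(W) Weak or no cointegration:** $T(1-\rho_T)\to c\in[0,\infty)$ and $T^{-1/2}u_0\Rightarrow\xi$, jointly with the partial sums. We define $(U,X)$ by
$$
d[U,X']'=\delta U\,dr+dB,\qquad \delta:=[-c,(1+c)\kappa']',\qquad U(0)=\xi,\quad X(0)=0,
$$
and write $B_e=\gamma'B_v+\sigma W$, with $W$ independent of $B_v$.

In regime (S), let $\mathcal A_T$ be the path $T^{-1/2}x_{\lfloor rT\rfloor}$ and let $\mathcal A:=X(\cdot)$. In regime (W), append $T^{-1/2}(u_0,u_T)$ to $\mathcal A_T$ and $(U(0),U(1))$ to $\mathcal A$.

## 3 Testing General Linear Hypotheses

After a nonsingular transformation of the regressors, any $s\le m$ independent linear restrictions take the form
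$$
\mathrm H_0:\beta_1=\beta_1^0,
$$
where $\beta=[\beta_1',\beta_2']'$, $\beta_1\in\mathbb R^s$, and $x_t=[x_{1t}',x_{2t}']'$ accordingly. We measure deviations from $\mathrm H_0$ by
$$
b_T:=T(1-\rho_T)(\beta_1-\beta_1^0)\ \text{ in (S)},\qquad b_T:=\beta_1-\beta_1^0\ \text{ in (W)}.
$$

### 3.1 The Low-Frequency Regression Revisited

Let $\omega_k:=\pi k$ and $f_k(r):=\sqrt2\sin(\omega_kr)$, with derivative $\dot f_k$. Define
$$
Z_k:=\int f_k(r)\big(y_{\lceil rT\rceil}-x_{1,\lceil rT\rceil}'\beta_1^0\big)dr,\qquad X_k:=\int f_k(r)x_{\lceil rT\rceil}dr,\qquad V_k:=-\int \dot f_k(r)x_{\lceil rT\rceil}dr .
$$
Thus $V_k$ is a transform of the first differences of $x_t$.

Fix $K\ge3m+5$ and stack the first $K$ transforms into $Z\in\mathbb R^K$ and $X,V\in\mathbb R^{K\times m}$. Partition $X=[A,N]$, where $A$ corresponds to $x_{1t}$. Let $D:=\operatorname{diag}(\omega_1^2,\dots,\omega_K^2)$, and let $\iota,\omega,\omega^\pm$ have entries $\int f_k$, $\omega_k$ and $(-1)^k\omega_k$. The matrix of control variables is
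$$
M:=[\iota,\ N,\ V,\ DX,\ \omega,\ \omega^\pm].
$$

With I(0) errors, a regression of $Z$ on $[\iota,X,V]$ is asymptotically a classical normal regression, as in Hwang and Sun (2018). This fails in regime (W), but a weaker structure survives. We use the same symbols for the transforms and their limits, and set $C_k:=\int\sqrt2\cos(\omega_kr)\,dX(r)$.

**Proposition 1.** *Let Assumptions 1 and 2 hold in regime (S) or (W), with $\mu=0$, $\beta_2=0$ and $b_T\to b$. After rescaling $Z$ and $(X,V)$ by positive constants, $(Z,X,V,\mathcal A_T)$ converges weakly for every $K$. The limits satisfy $X_k=\int f_kX\,dr$ and $V_k=\int f_k\,dX$, and the law of $X(\cdot)$ is equivalent to that of a nondegenerate Brownian motion. Given $\mathcal A$, the limits $Z_1,Z_2,\dots$ are independent with densities proportional to*
$$
\exp\Big\{-\tfrac12d_kz^2+(\lambda A_k'b+\ell_k)z\Big\},\qquad d_k:=\lambda+\tau\omega_k^2. \tag{3.1}
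$$
*In (S), $\tau=0$, $\lambda=\sigma^{-2}$ and $\ell_k=\lambda\gamma'V_k$. In (W), $\tau=\sigma^{-2}$, $\lambda=\delta'\Omega^{-1}\delta$ and*
$$
\ell_k=g'V_k+\tau\omega_k\big[\bar\gamma'C_k+\sqrt2\,(Z(0)-(-1)^kZ(1))\big],
$$
*where $[g_0,g']':=\Omega^{-1}\delta$, $\bar b:=[b',0]'$, $\bar\gamma:=\gamma+\bar b$ and $Z(r):=\bar b'X(r)+U(r)$. In both regimes, $(\ell_k)_{k\le K}$ lies in the column space of $M$.*

### 3.2 The Conditional Test

By Proposition 1, the limiting null density of $Z$ given $\mathcal A$ is always a function of
$$
S(z):=(M'z,\ z'z,\ z'Dz).
$$
This suggests the following procedure.

**Step 1)** Compute $Z$, $A$ and $M$.

**Step 2)** If $s=1$, let $J(z):=A'z$. If $s>1$, let $J(z)$ be the length of the projection of $z$ on the residuals from regressing $A$ on $M$.

**Step 3)** Let $\nu$ be the measure on $\{z:S(z)=S(Z)\}$ with density $\det(G'G)^{-1/2}$ relative to surface measure, where $G:=[M,z,Dz]$. Set
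$$
p_T:=\nu\{z:J(z)\ge J(Z)\}\,/\,\nu(\mathbb R^K),
$$
and $p_T:=1$ if this ratio is undefined.

**Step 4)** Reject if $p_T\le\alpha$. For $s=1$ this tests against $\beta_1>\beta_1^0$. The two-sided test rejects if $\min(p_T,1-p_T)\le\alpha/2$.

In words, we draw $z$ uniformly among all vectors with the same fitted values and residual sum of squares as $Z$ in the regression on $M$, and condition on $z'Dz=Z'DZ$. Fixing the residual sum of squares is a form of self-normalization. Fixing $z'Dz$, a Durbin–Watson type quantity, removes the persistence. Neither $\rho_T$ nor a long-run variance is estimated.

**Theorem 1.** *Let Assumptions 1 and 2 hold and let $K\ge3m+5$ be fixed. Under $\mathrm H_0$, $p_T$ converges weakly to the uniform distribution on $[0,1]$. In each of the regimes (S) and (W), $p_T$ is asymptotically independent of $\mathcal A_T$.*

**Remark 1.** The sequence $\rho_T$ is arbitrary. Hence, for any innovations satisfying Assumption 1 and, say, $u_0=0$ and $\kappa_T=0$,
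$$
\sup_{\rho\in[0,1]}\big|\mathbb P(p_T\le\alpha)-\alpha\big|\to0 .
$$
Inverting the test gives confidence sets that require no pretest for cointegration. The choice of $K$ affects power but not asymptotic size.

## 4 Asymptotic Power

From now on $s=1$ and the alternative is $\beta_1>\beta_1^0$. Partition $X(r)=[X^{(1)}(r),X^{(2)}(r)']'$ like $x_t$.

### 4.1 The Power Envelope

A sequence of tests $\psi_T\in[0,1]$ is *conditionally similar* if $\mathbb E[(\psi_T-\alpha)\chi(\mathcal A_T)]\to0$ for all bounded continuous $\chi$, along all null sequences in regime (S) or (W). Thus it holds its level given the regressors and, under weak cointegration, the two end points of the errors. By Theorem 1, our test has this property.

In regime (S), let $I$ be the squared $L^2[0,1]$ distance of $X^{(1)}$ from the span of $1$ and $X^{(2)}$, and define
$$
\Pi(b):=\mathbb E\,\Phi\big(b\sqrt I/\sigma-z_{1-\alpha}\big).
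$$
In the classical model this is the local power of the FM-OLS and D-OLS $t$-tests.

In regime (W), suppose that the whole limiting path $(Z(\cdot),X(\cdot))$ is observed, and let
$$
H:=\int X^{(1)}Z\,dr,\qquad L:=\Big(\int Z\,dr,\ \int X^{(2)}Z\,dr,\ \int Z\,dX,\ \int Z^2dr\Big).
$$
The null law of $H$ given $(\mathcal A,L)$ does not depend on $c$, $\kappa$, $\mu$ or $\beta_2$ once the diffusion matrix of $(Z,X)$ is fixed, and the path reveals that matrix. Let $\Pi(b)$ be the power of the test that rejects when $H$ exceeds the $(1-\alpha)$-quantile of this law.

**Theorem 2.** *Let Assumptions 1 and 2 hold in regime (S) or (W).*

*(a) If $b_T\to b\in[0,\infty)$, then $\mathbb P(p_T\le\alpha)$ converges to a limit $\pi_K(b)$, and $\pi_K(b)\uparrow\Pi(b)$ as $K\to\infty$.*

*(b) In regime (S) the approximation is uniform over all alternatives:*
$$
\lim_{K\to\infty}\ \limsup_{T\to\infty}\ \sup_{\beta_1\ge\beta_1^0}\big|\mathbb P(p_T\le\alpha)-\Pi(b_T)\big|=0 .
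$$

*(c) For every limit law in Proposition 1 with $b>0$, there is a data generating process with this limit under which every conditionally similar test has $\limsup_T\mathbb E\psi_T\le\Pi(b)$.*

The same test is therefore nearly optimal at every degree of persistence. In regime (S), its validity under weak cointegration costs nothing as $K\to\infty$. In a spurious regression, $\lambda=0$ and $\Pi(b)=\alpha$, because $\beta$ is not identified.

### 4.2 The Limits of Efficiency

For any one data generating process, a diagonal argument yields $K_T\to\infty$ for which the test has exact asymptotic size and attains $\Pi$. We now show that no rule for $K_T$, and no other conditionally similar test, does so for all processes.

Let $\rho_T=0$ and $\kappa_T=0$. Let $\mathcal G_0$ be the class of errors
$$
u_t=\eta_t+\sum_ja_j'v_{t-j},
$$
with finitely many nonzero $a_j$, where $\{\eta_t\}$ and $\{v_t\}$ are independent nondegenerate Gaussian white noises and $\operatorname{Var}\eta_t=\sigma^2$. Let $\hat\beta_1^a$ be the infeasible OLS estimator from regressing $y_t-\sum_ja_j'v_{t-j}$ on $(1,x_t')$. Let $t_T^a$ be its $t$-statistic for $\mathrm H_0$ with $\sigma$ known.

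An estimator is *efficient on $\mathcal G_0$* if $T(\hat\beta_1-\hat\beta_1^a)\to0$ in probability for all these errors. A test is *efficient on $\mathcal G_0$* if, for each of these error processes, it is conditionally similar and its power at $\mu=0$, $\beta_2=0$, $\beta_1=\beta_1^0+b/T$ tends to $\Pi(b)$ for some $b>0$. FM-OLS, D-OLS and their $t$-tests are efficient on $\mathcal G_0$ under the usual tuning rules.

**Theorem 3.** *Let $\epsilon>0$, and let a test $\psi_T$ or an estimator $\hat\beta_1$ be efficient on $\mathcal G_0$. Then there is a stationary Gaussian process $[u_t,v_t']'$, not depending on $T$, such that:*

*(i) it satisfies Assumption 1 with $\Omega=I_{m+1}$;*

*(ii) its spectral density $f$ is continuous and positive definite, with $\sup|2\pi f-I_{m+1}|\le\epsilon$;*

*(iii) under $\mathrm H_0$, $\limsup_T\mathbb E\psi_T=1$ in the case of a test, and $T(\hat\beta_1-\beta_1)$ is not tight in the case of an estimator.*

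**Remark 2.** For this process IM-OLS is rate-$T$ consistent, and both the self-normalized test of Reichold and Jentsch (2022) and our test have correct asymptotic size. Their robustness is thus something that no efficient procedure can share, whatever data-dependent tuning or bootstrap it uses.

**Remark 3.** The process has cross-covariances $o(1/|j|)$ that are not absolutely summable, so there is no conflict with the classical theory. The offending sample sizes are sparse and may be very large. Theorem 3 delimits what an invariance principle can guarantee and makes no prediction for a given small sample.

## 5 Conclusion

Under an invariance principle alone, a single test can have exact asymptotic size for every degree of error persistence and come arbitrarily close to the conditional power envelope. The envelope itself cannot be attained under this assumption.

The results have limits. Persistence is governed by one autoregressive root. Local-to-unity regressors, treated by Hwang and Valdés (2024) for I(0) errors, are not covered. Optimality is relative to conditionally similar tests. Finally, the theory concerns the exact integral in Step 3, and we have not studied its numerical approximation or the finite sample choice of $K$.

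## Appendix A: Proofs of Main Results

**Proof of Proposition 1.** Write $\rho=\rho_T$ and $S_t^e:=\sum_{j\le t}e_j$, with $S_t^e=0$ for $t\le0$. Summation by parts gives
$$
u_t-\rho^tu_0=(1-\rho)\sum_{j\ge0}\rho^j(S^e_t-S^e_{t-j-1})\quad(\rho<1), \tag{A.1}
$$
$$
u_t-\rho^tu_0=S_t^e-(1-\rho)\sum_{j=1}^{t-1}\rho^{t-1-j}S_j^e. \tag{A.2}
$$

*Regime (S).* Split the sum in (A.1) at $j=\lfloor\epsilon T\rfloor$. The first part is bounded by the modulus of continuity of $S^e$ over distance $\epsilon T+1$. The second is bounded by $2\rho^{\lfloor\epsilon T\rfloor}\max_t|S_t^e|=o_{\mathbb P}(T^{1/2})$. Letting $\epsilon\downarrow0$ shows that $\max_t|u_t|=o_{\mathbb P}(T^{1/2})$.

Since $(1-\rho)\sum_{j\le t}u_j=S_t^e-\rho(u_t-u_0)$, we obtain jointly
$$
(1-\rho)T^{-1/2}\sum_{t\le\lfloor rT\rfloor}u_t\Rightarrow B_e(r),\qquad T^{-1/2}x_{\lfloor rT\rfloor}\Rightarrow X(r).
$$
As $f_k(0)=f_k(1)=0$, integration by parts shows that $(1-\rho)T^{1/2}Z_k$ converges to
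$$
A_k'b+\int f_k\,dB_e=A_k'b+\gamma'V_k+\sigma\int f_k\,dW .
$$
The last integrals are i.i.d. standard normal and independent of $X$. This is (3.1).

*Regime (W).* By (A.2) and the continuous mapping theorem, $T^{-1/2}(u_{\lfloor rT\rfloor},x_{\lfloor rT\rfloor})\Rightarrow(U,X)$. The transforms divided by $T^{1/2}$ converge accordingly.

Let $\mathbb Q$ be the law of $(U,X)$ for $\delta=0$. By Girsanov's theorem for linear equations, the true law is equivalent to $\mathbb Q$, with density
$$
\exp\Big\{g_0\int U\,dU+g'\int U\,dX-\tfrac\lambda2\int U^2dr\Big\}. \tag{A.3}
$$
Under $\mathbb Q$ we have $U=\xi+\gamma'X+\sigma W$ and
$$
W(r)=rW(1)+\sum_k\zeta_kf_k(r)/\omega_k ,
$$
where the $\zeta_k$ are i.i.d. standard normal and independent of $\mathcal A$. Hence $U_k:=\int f_kU\,dr$ equals $U_k^0+\sigma\zeta_k/\omega_k$, with
$$
U_k^0:=\omega_k^{-1}\big[\gamma'C_k+\sqrt2\,(U(0)-(-1)^kU(1))\big].
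$$

By Itô's formula, $\int U\,dU$ is $\mathcal A$-measurable. Moreover, $\int U^2dr=\sum_kU_k^2$ and
$$
\int U\,dX=\sum_kV_k(U_k-U_k^0)+\text{an $\mathcal A$-measurable term}. \tag{A.4}
$$
So, given $\mathcal A$, the density (A.3) factorizes over $k$. The $U_k$ are therefore conditionally independent, with densities proportional to
$$
\exp\big\{-\tfrac12d_kz^2+(g'V_k+\tau\omega_k^2U^0_k)z\big\}.
$$

For later use, consider the general form $Z(r)=\mu+\bar b'X(r)+U(r)$ with $\bar b=[b',\beta_2']'$. Passing from $U_k$ to $Z_k$ adds $d_k(\mu\iota_k+\bar b'X_k)$ to the coefficient of $z$. Using
$$
\omega_k\iota_k=\sqrt2\,(1-(-1)^k),\qquad \omega_kX_k=C_k-\sqrt2(-1)^kX(1), \tag{A.5}
$$
that coefficient becomes
$$
\lambda(\mu\iota_k+\bar b'X_k)+g'V_k+\tau\omega_k\big[\bar\gamma'C_k+\sqrt2\,(Z(0)-(-1)^kZ(1))\big]. \tag{A.6}
$$
Setting $\mu=0$ and $\beta_2=0$ gives (3.1). By (A.5), $(\omega_k\bar\gamma'C_k)_{k\le K}$ lies in the span of $DX$ and $\omega^\pm$. ∎

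The remaining proofs use four lemmas, proved in Appendix B. Let $p^{(K)}$ denote the $p$-value of Step 3 evaluated at the limits.

**Lemma 1.** *For Lebesgue almost all $(X,V,Z)$, the matrix $[M,A,Z,DZ]$ has full column rank and the $p$-value is continuous at $(X,V,Z)$. For almost all $(X,V)$, if $Z$ has a density that is a function of $S$, then the normalized $\nu$ is the law of $Z$ given $S(Z)$, and the $p$-value is uniform given $S(Z)$.*

The limit $(X,V)$ has a Lebesgue density. Indeed, under a Brownian law its entries are Wiener integrals of the linearly independent functions $\cos(\omega_kr)-(-1)^k$ and $\sin(\omega_kr)$, up to nonzero factors. Hence Lemma 1 applies to the limits.

**Lemma 2.** *For $s=1$ and finite $b\ge0$, $\mathbb P(p^{(K)}\le\alpha)\to\Pi(b)$ as $K\to\infty$.*

**Lemma 3.** *In regime (S), there is a continuous function $\pi_K$ on $[0,\infty]$ such that $\mathbb P(p_T\le\alpha)\to\pi_K(b)$ whenever $b_T\to b\in[0,\infty]$. Moreover, $\pi_K(\infty)\to1$ as $K\to\infty$.*

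**Lemma 4.** *Fix errors in $\mathcal G_0$, and let $\psi_T$ be conditionally similar for these errors. At $\mu=0$, $\beta_2=0$, $\beta_1=\beta_1^0+b/T$ with $b>0$, its power satisfies $\limsup_T\mathbb E\psi_T\le\Pi(b)$. If the power tends to $\Pi(b)$, then $\psi_T-1\{t_T^a>z_{1-\alpha}\}\to0$ in probability at $\mu=0$, $\beta_2=0$, $\beta_1=\beta_1^0$.*

**Proof of Theorem 1.** It suffices to consider a subsequence in regime (S) or (W).

The $p$-value is unchanged if $Z$ or $(X,V)$ is multiplied by a positive constant. It is also unchanged if a vector $n$ in the span of $[\iota,N]$ is added to $Z$. Indeed, both $n$ and $Dn$ lie in the span of $M$ by (A.5), so $\nu$ is merely translated by $n$. We may thus take $\mu=0$ and $\beta_2=0$.

By Proposition 1, Lemma 1 and the continuous mapping theorem, $(p_T,\mathcal A_T)\Rightarrow(p^{(K)},\mathcal A)$. For $b=0$, the product of the densities (3.1) over $k\le K$ is a function of $S$. By Lemma 1, $p^{(K)}$ is uniform given $\mathcal A$. ∎

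**Proof of Theorem 2.** *(a)* As above, $p_T\Rightarrow p^{(K)}$. Given $\mathcal A$, let $\mathbb P_0$ be the law (3.1) with the term $\lambda A_kb$ deleted and all else unchanged. Under $\mathbb P_0$, $p^{(K)}$ is uniform. The true law of $Z$ has density proportional to $\exp(\lambda bA'Z)$ relative to $\mathbb P_0$. Hence $\mathbb P(p^{(K)}=\alpha)=0$, and the power converges to $\pi_K(b):=\mathbb P(p^{(K)}\le\alpha)$.

Write $S_K$ for the statistic $S(Z)$ based on $K$ transforms. By the Neyman–Pearson lemma, the test based on $K+1$ transforms is most powerful among tests with $\mathbb P_0$-rejection probability $\alpha$ given $S_{K+1}$. The test based on $K$ transforms is such a test. It has rejection probability $\alpha$ given $(S_K,Z_{K+1})$, and these variables determine $S_{K+1}$. Thus $\pi_K\le\pi_{K+1}$, and Lemma 2 completes the proof.

*(b)* By (a) and Lemma 3, the continuous functions $\pi_K$ increase on the compact set $[0,\infty]$ to the continuous function $\Pi$, where $\Pi(\infty)=1$. By Dini's theorem the convergence is uniform. Every sequence $b_T\ge0$ has a subsequence converging in $[0,\infty]$. By Lemma 3, the limit superior in (b) is therefore at most $\sup_b|\pi_K(b)-\Pi(b)|$.

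*(c)* In regime (S), take $\rho_T=0$, $\kappa_T=0$ and i.i.d. Gaussian $[u_t,v_t']'$ with the covariance matrix of $[B_e(1),X(1)']'$. Lemma 4 gives the bound.

In regime (W), consider all processes $Z=\mu+\bar b'X+U$ indexed by $(c,\kappa,\mu,\bar b)$ with $c\ge0$. Adjust $\Omega$ and $\xi$ so that the diffusion matrix of $(Z,X)$ and the law of $Z(0)$ remain those of the given limit. Then $\tau$ and $\bar\gamma$ are fixed, and all these laws are equivalent. Put
$$
x_t:=T^{1/2}X(t/T),\qquad y_t:=x_{1t}\beta_1^0+T^{1/2}Z(t/T).
$$
These data satisfy (2.1) with intercept $T^{1/2}\mu$, $\rho_T=1-c/T$, $\kappa_T=\kappa$ and $u_t=T^{1/2}U(t/T)$. The normalized partial sums of the implied innovations converge uniformly to $B$, by convergence of Riemann sums. So Assumptions 1 and 2 hold.

Each $\psi_T$ is now a function of $(Z(\cdot),X(\cdot))$. By weak\* compactness, every subsequence has a further subsequence converging to a test $\psi$, with expectations converging under all these laws. Conditional similarity gives $\mathbb E[\psi\mid\mathcal A]=\alpha$ whenever $b=0$.

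By (A.4) and (A.6), the laws given $\mathcal A$ form an exponential family. The natural parameter of $H$ is $\lambda b$, and that of $L$ is $(\lambda\mu,\lambda\beta_2,g,-\lambda/2)$. For $b=0$ the latter fills an open set. To see this, note that $\lambda=[g_0,g']\Omega[g_0,g']'$ has derivative $-2c$ with respect to $g_0$. Hence
$$
(g_0,g,\mu,\beta_2)\mapsto(\lambda,g,\lambda\mu,\lambda\beta_2)
$$
is a local diffeomorphism where $c>0$.

The identity $\mathbb E[\psi\mid\mathcal A]=\alpha$ holds almost surely for a countable dense set of these parameters, and then for all of them by continuity. Completeness yields $\mathbb E[\psi\mid\mathcal A,L]=\alpha$ under the null. The Neyman–Pearson lemma now bounds the power of $\psi$ by $\Pi(b)$. ∎

**Proof of Theorem 3.** Let $\eta_t$ and the components of $v_t$ be independent standard normal, and let $\mu=0$, $\beta_2=0$, $\beta_1=\beta_1^0$. For a real sequence $a\in\ell^2$, let $\mathbb P_a$ be the joint law of $(y_t)_{t\le T}$ and $\{v_t\}_{t\in\mathbb Z}$ when $u_t=\eta_t+\sum_ja_jv_{1,t-j}$.

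*Step 1: a contiguous perturbation.* Fix a finitely supported $a$, an integer $n$ and $\epsilon_n\in(0,1]$. For $\Lambda>1$ define
$$
h_j:=\frac{\epsilon_n}{j}\,1\{T/\Lambda\le|j|\le T\},\qquad \tilde h_t:=\sum_jh_jv_{1,t-j}.
$$
The partial sums of $\sum_j\sin(j\theta)/j$ are uniformly bounded. Hence the transfer function of $h$ is bounded by $C\epsilon_n$ for an absolute constant $C$, and it vanishes at zero. Also $T|h|^2\le4\Lambda$.

Given $\{v_t\}$, passing from $\mathbb P_a$ to $\mathbb P_{a+h}$ shifts the standard normal vector $(\eta_t)_{t\le T}$ by $\tilde h=(\tilde h_t)_{t\le T}$, and $\mathbb E|\tilde h|^2\le4\Lambda$. So, for fixed $\Lambda$, $\mathbb P_{a+h}$ is contiguous to $\mathbb P_a$.

*Step 2: the perturbation biases the efficient statistic.* Let $x_1:=(x_{1t})_{t\le T}$, and let $\tilde x$ be its residual vector from a regression on $(1,x_{2t}')$. Then $|\tilde x|/T\Rightarrow\sqrt I\in(0,\infty)$. Under $\mathbb P_{a+h}$,
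$$
t_T^a=\frac{\tilde x'\eta+\tilde x'\tilde h}{|\tilde x|},\qquad T(\hat\beta_1^a-\beta_1)=\frac{T\,t_T^a}{|\tilde x|},
$$
and $\tilde x'\eta/|\tilde x|$ is standard normal.

The covariance matrix of $\tilde h$ has operator norm at most $C^2$. Isserlis' formula therefore gives
$$
\operatorname{Var}(x_1'\tilde h)\le2C^2\,\mathbb E|x_1|^2\le2C^2T^2 .
$$
Since $x_{2t}$ is independent of $\tilde h$, the second moments of $T^{-1/2}\sum_t\tilde h_t$ and of each component of $T^{-1}\sum_tx_{2t}\tilde h_t$ are at most $C^2$. The intercept divided by $T^{1/2}$ and the slopes in the regression defining $\tilde x$ are tight and do not involve $h$. Consequently, uniformly in $\Lambda$,
$$
T^{-1}\tilde x'\tilde h=T^{-1}\mathbb E[x_1'\tilde h]+O_{\mathbb P}(1).
$$
Furthermore,
$$
T^{-1}\mathbb E[x_1'\tilde h]=\sum_{j=1}^{T-1}\Big(1-\frac jT\Big)h_j\ \to\ \epsilon_n\int_{1/\Lambda}^1\frac{1-r}{r}\,dr\ \ge\ \epsilon_n(\ln\Lambda-1).
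$$
We can thus choose $\Lambda=\Lambda_n$ such that, for all large $T$, both $t_T^a>z_{1-\alpha}$ and $T(\hat\beta_1^a-\beta_1)>n+1$ hold with $\mathbb P_{a+h}$-probability at least $1-1/n$.

An efficient test or estimator is asymptotically equivalent to its infeasible counterpart under $\mathbb P_a$, by Lemma 4 or by definition. By Step 1 this remains true under $\mathbb P_{a+h}$. Hence, for all large $T$,
$$
\mathbb E_{a+h}\psi_T\ge1-2/n,\qquad\text{respectively}\qquad\mathbb P_{a+h}\{T(\hat\beta_1-\beta_1)>n\}\ge1-2/n. \tag{A.7}
$$

*Step 3: one fixed process.* Let $\epsilon_n:=\epsilon_02^{-n}$ with $\epsilon_0\in(0,1]$, and start from $a^{(0)}:=0$ and $T_0:=1$. Given $a^{(n-1)}$, choose $\Lambda_n$ as in Step 2. Then choose $T_n\ge4^{n+1}\Lambda_nT_{n-1}$ so large that (A.7) holds at $T=T_n$. Call the corresponding perturbation $h^{(n)}$, and set
$$
a^{(n)}:=a^{(n-1)}+h^{(n)},\qquad a:=\sum_nh^{(n)}.
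$$
At sample size $T_n$, the Gaussian shift representation bounds the total variation distance between $\mathbb P_a$ and $\mathbb P_{a^{(n)}}$ by
$$
T_n^{1/2}\sum_{k>n}|h^{(k)}|\le\sum_{k>n}(4\Lambda_kT_{k-1}/T_k)^{1/2}\le2^{-n}.
$$
With (A.7), this proves (iii).

The transfer function $\hat a$ of $a$ is a uniformly convergent series of trigonometric polynomials. It is continuous, $\hat a(0)=0$ and $|\hat a|\le C\epsilon_0$. The matrix $2\pi f$ differs from the identity only in the block of $(u_t,v_{1t})$. This block has diagonal $(1+|\hat a|^2,1)$ and off-diagonal entries $\hat a$ and its conjugate. This gives (ii) for small $\epsilon_0$.

Since $f$ is bounded and continuous with $2\pi f(0)=I_{m+1}$, Fejér's theorem shows that the covariances of the normalized partial sums converge to those of a standard Brownian motion. By Gaussianity, a sum of $j$ consecutive terms has fourth moment $O(j^2)$, which gives tightness. This proves (i). ∎

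## Appendix B: Proofs of Auxiliary Results

**Proof of Lemma 1.** The Gram determinant of $[M,A,Z,DZ]$ is a polynomial in $(X,V,Z)$. We show that it is not identically zero. The first three rows of $[\iota,\omega,\omega^\pm]$ form a nonsingular matrix. Using each of the next $3m+2$ coordinates once, let every column of $[X,Z]$ be a sum of two unit vectors and every column of $V$ a single unit vector. A column of $[X,Z]$ and its image under $D$ span the two unit vectors involved. So the rank is full at this point, and hence almost everywhere.

For almost all $(X,V)$, the map $z\mapsto(J(z),S(z))$ therefore has a Jacobian of full rank almost everywhere. It maps absolutely continuous laws to absolutely continuous laws. By Sard's theorem, $S(Z)$ is a regular value of $S$ for almost all $Z$. By the coarea formula, the normalized $\nu$ is the conditional law of $Z$ given $S(Z)$ whenever the density of $Z$ is a function of $S$. The conditional law of $J$ has no atoms, so the $p$-value is conditionally uniform.

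For continuity, fix a point at which the rank is full, $S(Z)$ is a regular value and $\nu\{J=J(Z)\}=0$. The level set is compact, and the level sets for nearby data are uniformly bounded. They thus lie in any given neighborhood of it once the data are close enough.

By the implicit function theorem, finitely many charts cover the level set, in each of which it is a graph depending continuously on the data. In such a chart, the density of $\nu$ in the free coordinates is the reciprocal absolute Jacobian determinant of $S$ in the remaining coordinates. It also depends continuously on the data. A partition of unity and dominated convergence show that the numerator and the positive denominator of the $p$-value are continuous. ∎

**Proof of Lemma 2.** We use the following result of Nourdin, Nualart and Poly (2013, Theorem 4.1). Let random vectors $F_K$ of fixed dimension have components in the sum of the first two Wiener chaoses, and let $\Gamma_K$ be the Gram matrix of their gradients with respect to the underlying Gaussian variables. If $F_K\Rightarrow F$ and $\mathbb E\det\Gamma_K$ is bounded away from zero, then $F$ has a density and the convergence holds in total variation.

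Under a Brownian law, $(V_k)$ and $(C_k)$ are each i.i.d. nondegenerate normal sequences. By equivalence of laws, the following hold almost surely:

- the averages $K^{-1}\sum_{k\le K}(|V_k|^2+|C_k|^2)$ are bounded;
- each of the sequences $(V_k)$, $(C_{2k})$ and $(C_{2k+1})$ is dense in $\mathbb R^m$.

We condition on $\mathcal A$ and work under the law $\mathbb P_0$ from the proof of Theorem 2. Thus $Z_k=\bar Z_k+d_k^{-1/2}\varepsilon_k$, with $\bar Z_k:=\ell_k/d_k$ and i.i.d. standard normal $\varepsilon_k$. For a sequence $n$, write $\hat n:=(d_k^{-1/2}n_k)_{k\ge1}$. The true law shifts $\varepsilon$ by $\lambda b\hat A\in\ell^2$ and is therefore equivalent to $\mathbb P_0$.

*Step 1: the linear conditioning statistics.* Let $\mathcal N$ be the span of the sequences $\hat n$, where $n$ runs through the infinitely extended columns of $M$. By (A.5) and the two properties above, $\mathcal N\cap\ell^2$ is spanned by $\hat\iota$ and $\hat N$ in (S), and by $\hat\iota$, $\hat N$ and $\hat V$ in (W). Indeed, a sequence $\theta'C_k+\theta_0+(-1)^k\theta_1$ or $\theta'V_k$ tends to zero only if all its coefficients vanish, and $V_k/k\to0$.

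Truncate a basis of $\mathcal N$ at $K$ and orthonormalize it, taking first $q$ vectors that span $\mathcal N\cap\ell^2$. Call the result $o_{K,1},o_{K,2},\dots$. For $j\le q$, $o_{K,j}$ converges in $\ell^2$, and the limits form a basis of $\mathcal N\cap\ell^2$.

For $j>q$, $o_{K,j}\to0$ weakly. To see this, note that $o_{K,j}$ is the truncation of an element of $\mathcal N$. These elements are bounded in $\mathcal N$, because by Lemma 1 they are determined by their first $3m+5$ coordinates. Any limit point $n$ lies in $\ell^2$ by Fatou's lemma, so $\langle o_{K,j},n\rangle=0$. Passing to the limit gives $|n|^2=0$.

*Step 2: splitting the statistic.* Put $H_K:=\sum_{k\le K}\hat A_k\varepsilon_k$. Let $L_K$ consist of $\langle o_{K,j},\varepsilon\rangle$ for $j\le q$ and, in (W), the centered sum $\sum_{k\le K}Z_k^2$. Let $R_K$ consist of $\langle o_{K,j},\varepsilon\rangle$ for $j>q$ and the centered versions of
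$$
K^{-1/2}\sum_{k\le K}Z_k^2,\quad K^{-5/2}\sum_{k\le K}\omega_k^2Z_k^2\quad\text{in (S)},\qquad\qquad K^{-1/2}\sum_{k\le K}\omega_k^2Z_k^2\quad\text{in (W)}.
$$
Then $(L_K,R_K)$ is a one-to-one affine function of $S(Z)$. Hence $p^{(K)}$ is the conditional survival function of $H_K$ given $(L_K,R_K)$, evaluated at $H_K$.

In (W), we have $|\bar Z_k|=O((1+|C_k|+|V_k|)/k)$. In both regimes, $(H_K,L_K)$ therefore converges in $L^2$ to a limit $(H_\infty,L_\infty)$. Its gradients converge in $\ell^2$, and their limits are almost surely linearly independent by Lemma 1.

*Step 3: the remaining statistics separate.* Each component of $R_K$ has the form
$$
\sum_k\phi_{Kk}(\varepsilon_k^2-1)+\sum_kl_{Kk}\varepsilon_k .
$$
Here $\phi_K$ and $l_K$ are bounded in $\ell^2$, $\max_k|\phi_{Kk}|\to0$, and $l_K\to0$ weakly. This follows from Step 1 for the linear components, and from the bounded averages above for the quadratic ones.

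The Gram matrix of the vectors $\phi_K$ of the quadratic components has a positive definite limit. In (W) the limit is $\tau^{-2}$. In (S) it is $\lambda^{-2}$ times the Gram matrix of $1$ and $\pi^2r^2$ in $L^2[0,1]$. Pass to a subsequence along which all inner products among the $l_K$ converge as well.

A linear combination of the components of $R_K$, with coefficients $\phi_k$ and $l_k$, has characteristic function at one equal to
$$
\prod_k\frac{e^{-i\phi_k}}{\sqrt{1-2i\phi_k}}\exp\Big\{-\frac{l_k^2}{2(1-2i\phi_k)}\Big\}=\exp\big\{-|\phi|^2-|l|^2/2+o(1)\big\}.
$$
So $R_K\Rightarrow R$, a Gaussian vector. Deleting finitely many terms changes $R_K$ by $o_{\mathbb P}(1)$, and $(H_\infty,L_\infty)$ can be approximated by functions of finitely many $\varepsilon_k$. Hence $F_K:=(H_K,L_K,R_K)$ converges weakly to $(H_\infty,L_\infty,R)$, with $R$ independent of $(H_\infty,L_\infty)$.

The gradient of such a linear combination is $(2\phi_k\varepsilon_k+l_k)_k$. Its squared norm is $4|\phi|^2+|l|^2+o_{\mathbb P}(1)$, with a positive limit unless the combination is trivial. The gradient is bounded in probability and tends to zero coordinatewise. It is thus asymptotically orthogonal to the gradients of $(H_K,L_K)$.

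It follows that $\det\Gamma_K$ converges in probability to a positive limit, and $\liminf\mathbb E_0\det\Gamma_K>0$ by Fatou's lemma. By the cited theorem, $F_K$ converges in total variation to a law with a density.

*Step 4: convergence of the $p$-value.* Let $\Psi(h\mid l)$ be the survival function of $H_\infty$ given $L_\infty=l$. If joint densities converge in $L^1$, then the expected $L^1$ distance between the conditional densities tends to zero. Since $R$ is independent of $(H_\infty,L_\infty)$, this gives $p^{(K)}-\Psi(H_K\mid L_K)\to0$ in probability.

Next, approximate $\Psi$ in $L^1$ of the limit law by bounded continuous functions. Convergence of $(H_K,L_K)$ in total variation and in probability then gives
$$
p^{(K)}\to p^{(\infty)}:=\Psi(H_\infty\mid L_\infty)
$$
in $\mathbb P_0$-probability. The limit does not depend on the subsequence and is uniform under $\mathbb P_0$. By equivalence of laws and dominated convergence over $\mathcal A$, we obtain $\mathbb P(p^{(K)}\le\alpha)\to\mathbb P(p^{(\infty)}\le\alpha)$.

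In (W), Parseval's identity and (A.4) show that, given $\mathcal A$, $H_\infty$ is $H$ up to a shift and $L_\infty$ is a one-to-one affine function of $L$. So the limit is $\Pi(b)$ by definition.

In (S), $p^{(\infty)}=1-\Phi(\langle\tilde A,\varepsilon\rangle/|\tilde A|)$, where $\tilde A$ is the residual of $\hat A$ on $\mathcal N\cap\ell^2$. By Parseval's identity, $|\tilde A|=\sigma\sqrt I$. Under the true law the argument of $\Phi$ is normal with mean $b\sqrt I/\sigma$ and variance one. So the limit is again $\Pi(b)$. ∎

**Proof of Lemma 3.** Write the rescaled vector as $Z=b_TA+\zeta$. By the proof of Proposition 1, $\zeta$ converges to $V\gamma+\sigma\varepsilon$, with $\varepsilon$ standard normal and independent of $X(\cdot)$. For finite $b$, convergence and continuity follow from Lemma 1.

For large $b$, substitute $z=bA+w$. Since $DA$ lies in the span of $M$, the equation $S(z)=S(Z)$ becomes
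$$
M'(w-\zeta)=0,\qquad w'Dw=\zeta'D\zeta,\qquad A'(w-\zeta)+\frac{w'w-\zeta'\zeta}{2b}=0 .
$$
This is a constant invertible linear transformation of the constraints, so the normalized $\nu$ is unaffected. On this set, $J(z)\ge J(Z)$ is equivalent to $w'w\le\zeta'\zeta$.

The new description extends to $1/b=0$, and the level sets stay bounded. The proof of Lemma 1 applies with $([M,A]'w,w'Dw)$ in place of $S$ and $-w'w$ in place of $J$. Hence the $p$-value is almost surely continuous in $(X,V,\zeta,1/b)$ at $1/b=0$, and its value $p_*$ there has a continuous distribution. This gives the first claim, with $\pi_K(\infty):=\mathbb P(p_*\le\alpha)$.

It remains to show that $p_*\to0$ in probability as $K\to\infty$. Let $\mathcal M$ be the span of $[M,A]$, which has dimension $3m+3$. Let $o_j$ be orthonormal eigenvectors of the compression of $D$ to $\mathcal M^\perp$, with increasing eigenvalues $\varrho_j$. By interlacing, $\omega_j^2\le\varrho_j\le\omega_{j+3m+3}^2$.

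Let $w^c$ minimize $w'Dw$ over $\zeta+\mathcal M^\perp$. At $1/b=0$, the normalized $\nu$ is the law of
$$
w=w^c+R\sum_j\theta_j\varrho_j^{-1/2}o_j,\qquad R^2:=\sum_j\varrho_j\{o_j'(\zeta-w^c)\}^2,
$$
where $\theta$ is uniform on the unit sphere.

Condition on $(X,V)$ and the projection of $\zeta$ on $\mathcal M$, which together determine $w^c$. The $o_j'\zeta$ are then independent normal variables with variance $\sigma^2$. Each $|o_j'(\zeta-w^c)|$ exceeds $\sigma$ with probability at least $0.3$. So $R^2\ge c_0K^3$ with probability tending to one, for some $c_0>0$.

Finally, $|\zeta|=O_{\mathbb P}(K^{1/2})$, and the density of $\theta_1$ is at most $K^{1/2}$ for large $K$. Hence
$$
p_*\le\mathbb P_\theta\big\{|o_1'w^c+R\theta_1\varrho_1^{-1/2}|\le|\zeta|\big\}\le\frac{2|\zeta|(K\varrho_1)^{1/2}}{R}=O_{\mathbb P}(K^{-1/2}).
$$
∎

**Proof of Lemma 4.** Let $\vartheta:=[T^{1/2}\mu,\ T(\beta_1-\beta_1^0),\ T\beta_2']'$ and $q_t:=[T^{-1/2},x_t'/T]'$. For the joint law of $(y_t)_{t\le T}$ and $\{v_t\}_{t\in\mathbb Z}$, the likelihood ratio of $\vartheta$ against $0$ is
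$$
\exp(\vartheta'\Delta_T-\vartheta'\mathcal I_T\vartheta/2),\qquad \Delta_T:=\sigma^{-2}\sum_tq_t\eta_t,\qquad\mathcal I_T:=\sigma^{-2}\sum_tq_tq_t' .
$$
Under $\vartheta=0$, every subsequence has a further subsequence along which
$$
(\psi_T,\mathcal A_T,\Delta_T,\mathcal I_T)\Rightarrow(\psi,X,\Delta,\mathcal I).
$$
Here $\mathcal I>0$ is a function of $X(\cdot)$, and $\Delta\sim\mathcal N(0,\mathcal I)$ given $X(\cdot)$. By Le Cam's third lemma,
$$
\mathbb E_\vartheta[\psi_T\chi(\mathcal A_T)]\to\mathbb E\big[\bar\psi\,\chi(X)\exp(\vartheta'\Delta-\vartheta'\mathcal I\vartheta/2)\big],\qquad\bar\psi:=\mathbb E[\psi\mid X,\Delta].
$$
Thus $\bar\psi$ is a test in the experiment $\Delta\sim\mathcal N(\mathcal I\vartheta,\mathcal I)$, and it is similar given $X(\cdot)$.

By completeness and the Neyman–Pearson lemma, its power is at most $\Pi(b)$. Equality holds only if $\bar\psi=1\{t>z_{1-\alpha}\}$ almost surely, where $t$ is the limit of $t_T^a$. In that case $\psi=1\{t>z_{1-\alpha}\}$ almost surely too, because $0\le\psi\le1$. Since $t$ is standard normal, the continuous mapping theorem gives $\mathbb E|\psi_T-1\{t_T^a>z_{1-\alpha}\}|\to0$. ∎

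## References

Dufour, J.-M. (1990). Exact tests and confidence sets in linear regressions with autocorrelated errors. *Econometrica* 58.

Hwang, J. and Y. Sun (2018). Simple, robust, and accurate F and t tests in cointegrated systems. *Econometric Theory* 34.

Hwang, J. and G. Valdés (2024). Low frequency cointegrating regression with local to unity regressors and unknown form of serial dependence. *Journal of Business & Economic Statistics* 42.

Jansson, M. and M. J. Moreira (2006). Optimal inference in regression models with nearly integrated regressors. *Econometrica* 74.

Khalaf, L. and G. Urga (2014). Identification robust inference in cointegrating regressions. *Journal of Econometrics* 182.

Lehmann, E. L. and J. P. Romano (2005). *Testing Statistical Hypotheses*, 3rd ed. Springer.

Müller, U. K. (2007). A theory of robust long-run variance estimation. *Journal of Econometrics* 141.

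Müller, U. K. (2011). Efficient tests under a weak convergence assumption. *Econometrica* 79.

Müller, U. K. and M. W. Watson (2013). Low-frequency robust cointegration testing. *Journal of Econometrics* 174.

Nourdin, I., D. Nualart and G. Poly (2013). Absolute continuity and convergence of densities for random vectors on Wiener chaos. *Electronic Journal of Probability* 18.

Phillips, P. C. B. (1991). Optimal inference in cointegrated systems. *Econometrica* 59.

Phillips, P. C. B. (2014). Optimal estimation of cointegrated systems with irrelevant instruments. *Journal of Econometrics* 178.

Phillips, P. C. B. and B. E. Hansen (1990). Statistical inference in instrumental variables regression with I(1) processes. *Review of Economic Studies* 57.

Reichold, K. and C. Jentsch (2022). A bootstrap-assisted self-normalization approach to inference in cointegrating regressions. arXiv:2204.01373.

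Ritov, Y. and P. J. Bickel (1990). Achieving information bounds in non and semiparametric models. *Annals of Statistics* 18.

Saikkonen, P. (1991). Asymptotically efficient estimation of cointegration regressions. *Econometric Theory* 7.

Vogelsang, T. J. and M. Wagner (2014). Integrated modified OLS estimation and fixed-b inference for cointegrating regressions. *Journal of Econometrics* 178.
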